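# A SHORT PROOF OF THE OPTIMALITY OF EXPONENTIAL AVERAGE TESTS UNDER LOSS OF IDENTIFIABILITY

Claude

*Autonomous unpublished manuscript*

Song, Kosorok and Fine (2009) showed that exponential averages of score, Wald and profile likelihood ratio statistics maximize asymptotic weighted average power in semiparametric models that lose identifiability under the null. We give a short proof of their theorem under their assumptions. The prior is integrated against rejection probabilities, which are bounded, so the likelihood ratio of the mixed alternative never has to be approximated. All three statistics are handled by one expansion of the profile likelihood, which we prove in full. We also show that the null limit has no atoms, and we correct the standardization of the score statistic.

*AMS 2000 subject classifications.* Primary 62G10; secondary 62G20.

*Key words and phrases.* Contiguous alternative, exponential average test, least favorable submodel, profile likelihood, weighted average power.

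## 1. Introduction

Consider testing $H_0:\beta=\beta_0$ in a model $\{P_{\beta,\eta,\zeta}\}$, where $\beta$ and $\zeta$ are Euclidean and $\eta$ may be infinite dimensional. Suppose that the null distribution $P_0$ is compatible with every value of $\zeta$. Each $\zeta$ then has its own score, Wald and likelihood ratio statistic, and these must be combined into one test.

### 1.1. Two examples

Song, Kosorok and Fine (2009), henceforth SKF, were motivated by two survival models.

The first is proportional hazards regression with a gamma frailty of variance $\zeta$ and cumulative baseline hazard $\eta$. When the regression coefficient $\beta$ vanishes, the data determine only the survival function $(1+\zeta\eta)^{-1/\zeta}$, so $\zeta$ and $\eta$ are confounded.

The second is a Cox model for current status data whose log relative risk contains the term $(\beta_1+\beta_2z)1\{z>\zeta\}$. Here $\zeta$ drops out when $\beta=0$, and the baseline hazard cannot be estimated at the root-$n$ rate.

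### 1.2. Description of main contribution

Parametric problems of this kind were studied by Davies (1977). Andrews and Ploberger (1994) introduced the exponential average tests and proved them optimal under the weighted average power criterion of Wald (1943). Theorem 2 of SKF is the semiparametric version, and theirs is the only proof of it that we know.

That proof follows the plan of Andrews and Ploberger. The likelihood ratio of the mixed alternative is approximated by an integrated profile likelihood ratio, and this in turn by the integral of an exponentiated quadratic. Each approximation needs a truncation of the prior and control of the tails. A contiguity lemma for mixtures then carries the approximations to the alternative. The details of the profile expansion, and of the equivalence of the score statistic to the other two, are omitted.

Our proof differs in two ways.

First, we pass to the limit before integrating. For one local alternative, the limiting power of a test follows from Fatou's lemma. Powers lie in $[0,1]$, so they can be integrated over the prior by bounded convergence. The exponential average then appears in the limit as an exact Gaussian integral. This removes both approximations, both truncations and the contiguity lemma.

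Second, we expand the profile likelihood with a remainder that vanishes at the null value. Evaluating this expansion at its maximizer gives the Wald and likelihood ratio statistics. Evaluating it very near the null gives the score statistic. No argmax theorem or nuisance score equation is needed.

The tools are classical, and our contribution is the way they are combined. The two-sided bound on the profile likelihood is due to Murphy and van der Vaart (1997, 2000); we keep the sharper remainder that their argument yields. The treatment of the score is an envelope theorem argument. Taking a joint subsequential limit of a test and the scores, and then changing measure, is the device behind Le Cam's third lemma and the asymptotic representation theorem [Le Cam (1986); van der Vaart (1998), Chapters 6, 7 and 15]. We prove the few lines of that theory that we need.

Limit problems have been used to bound weighted average power by Müller (2011), Elliott, Müller and Watson (2015) and Adusumilli (2023). For semiparametric power bounds, see Choi, Hall and Schick (1996) and Lee (2024). Our proof that the null limit has no atoms is a standard slicing argument for Gaussian functionals; see Davydov, Lifshits and Smorodina (1998).

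### 1.3. Organization of paper

Section 2 defines the tests and lists the assumptions. Section 3 states the results. Section 4 gives an example concerning the score statistic, and Section 5 is a brief discussion. The proofs are in Section 6.

## 2. The hypothesis tests and assumptions

### 2.1. Full rank reparameterization

The observations $X_1,\ldots,X_n$ are i.i.d. The parameter $\beta$ ranges over a subset of $\mathbb R^p$ with interior point $\beta_0$, $\zeta$ over a compact set $\Xi\subset\mathbb R^q$, and $\eta$ over a subset $\mathcal H$ of a Banach space.

As in SKF, we assume that for each $\zeta$ the nuisance parameter can be relabeled by a one-to-one, Hadamard differentiable map $\phi_\zeta$ with continuously invertible derivative, so that the likelihood at $\beta=\beta_0$ becomes free of $\zeta$. We use the new labels throughout and write $\psi=(\beta,\eta)$. Thus there is one value $\psi_0=(\beta_0,\eta_0)$ with $P_{\psi_0,\zeta}=P_0$ for all $\zeta$.

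Let $\tilde\ell_\zeta$ be the efficient score for $\beta$ at $(\psi_0,\zeta)$, that is, the score for $\beta$ minus its projection on the closed span of the scores for $\eta$. With $\mathbb P_n$ the empirical measure and $\mathbb G_n=\sqrt n(\mathbb P_n-P_0)$, put
$$I_\zeta=P_0\tilde\ell_\zeta\tilde\ell_\zeta',\qquad G_n(\zeta)=\mathbb G_n\tilde\ell_\zeta .$$

Weak convergence $\rightsquigarrow$ and the symbols $o_P$, $O_P$ always refer to $P_0$. A superscript $\Xi$ indicates uniformity in $\zeta$. Scores and statistics are jointly measurable in the data and $\zeta$. Suprema and random sequences need not be measurable, and outer probability is used for them.

### 2.2. The optimal tests

Let $l(\psi,\zeta)$ be the likelihood of one observation and $l_n(\psi,\zeta)$ that of the sample. Let $\hat\eta_\beta(\zeta)$ maximize $l_n(\beta,\cdot,\zeta)$, and write $pl_n(\beta,\zeta)$ for the maximum. The restricted estimator $\hat\eta_0=\hat\eta_{\beta_0}(\zeta)$ does not depend on $\zeta$. Let $\hat\beta_n(\zeta)$ maximize $pl_n(\cdot,\zeta)$, and let
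$$U_n(\zeta)=n^{-1/2}\,\frac{\partial}{\partial\beta}\log l_n(\beta,\hat\eta_0,\zeta)\Big|_{\beta=\beta_0}.$$
The score, Wald and likelihood ratio statistics are
$$
\begin{aligned}
R_n(\zeta)&=U_n(\zeta)'\hat I_n(\zeta)^{-1}U_n(\zeta),\\
W_n(\zeta)&=n(\hat\beta_n(\zeta)-\beta_0)'\hat I_n(\zeta)(\hat\beta_n(\zeta)-\beta_0),\\
LR_n(\zeta)&=2\{\log pl_n(\hat\beta_n(\zeta),\zeta)-\log pl_n(\beta_0,\zeta)\}.
\end{aligned}
$$
Here $\hat I_n(\zeta)=I_\zeta+o_P^\Xi(1)$ is any uniformly consistent estimator of the efficient information. Different estimators may be used in $R_n$ and $W_n$.

Fix $c>0$ and a probability measure $J$ on $\Xi$. For a function $S$ on $\Xi$, define
$$\mathcal E(S)=(1+c)^{-p/2}\int\exp\Big\{\frac{c}{2(1+c)}S(\zeta)\Big\}\,dJ(\zeta).$$
The exponential average statistics are $ER_n=\mathcal E(R_n)$, $EW_n=\mathcal E(W_n)$ and $ELR_n=\mathcal E(LR_n)$.

### 2.3. The assumptions

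The following are assumptions A–C of SKF. We omit the continuity requirement in their A1, which we do not need.

**A1** The smallest eigenvalue of $I_\zeta$ is bounded away from zero on $\Xi$.

**A2** The prior on the local parameter $h\in\mathbb R^p$ is $Q_\zeta=N(0,cI_\zeta^{-1})$.

**B1** For each $(\psi,\zeta)$ there is a map $t\mapsto f_t(\psi,\zeta)\in\mathcal H$ on a fixed neighborhood of $\beta_0$, with $f_\beta(\beta,\eta,\zeta)=\eta$. The function
$$\ell(t,\psi,\zeta)=\log l(t,f_t(\psi,\zeta),\zeta)$$
has two continuous derivatives $\dot\ell$ and $\ddot\ell$ in $t$.

**B2** We have $\dot\ell(\beta_0,\psi_0,\zeta)=\tilde\ell_\zeta$. As $(t,\psi)\to(\beta_0,\psi_0)$, both
$$\sup_\zeta|\dot\ell(t,\psi,\zeta)-\tilde\ell_\zeta|\quad\text{and}\quad\sup_\zeta|\ddot\ell(t,\psi,\zeta)-\ddot\ell(\beta_0,\psi_0,\zeta)|$$
tend to zero in $P_0$-probability.

**B3** We have $\hat\beta_n(\zeta)=\beta_0+o_P^\Xi(1)$. For every random sequence $\beta_n=\beta_0+o_P(1)$, we have $\hat\eta_{\beta_n}(\zeta)=\eta_0+o_P^\Xi(1)$ and
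$$P_0\dot\ell(\beta_0,\beta_n,\hat\eta_{\beta_n}(\zeta),\zeta)=o_P^\Xi(|\beta_n-\beta_0|+n^{-1/2}).$$

**B4** Let $(t,\psi)$ range over some neighborhood of $(\beta_0,\psi_0)$ and $\zeta$ over $\Xi$. The functions $\dot\ell(t,\psi,\zeta)$ form a $P_0$-Donsker class with square integrable envelope. The functions $\ddot\ell(t,\psi,\zeta)$ form a $P_0$-Glivenko–Cantelli class that is bounded in $L_1(P_0)$.

**C** For each $\zeta$, the model is differentiable in quadratic mean along paths $\psi_0+s(h,g)+o(s)$, with score $h'\dot l_\beta+\dot l_\eta g$. Here $\dot l_\beta$ and $\dot l_\eta$ are the score and the score operator at $(\psi_0,\zeta)$.

Let $\tilde q_\zeta$ be the least favorable direction, for which the choice $g=\tilde q_\zeta'h$ gives the score $h'\tilde\ell_\zeta$. The local alternative $P_{n,h,\zeta}$ is the distribution with parameters
$$\psi_0+(h,\tilde q_\zeta'h)/\sqrt n+o(n^{-1/2})\quad\text{and}\quad\zeta .$$
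The remainder may depend on $(h,\zeta)$ in any measurable way. By C, for each fixed $(h,\zeta)$,
$$\int\Big[\sqrt n\,\big(dP_{n,h,\zeta}^{1/2}-dP_0^{1/2}\big)-\tfrac12h'\tilde\ell_\zeta\,dP_0^{1/2}\Big]^2\to0. \tag{1}$$
The mixed alternative is
$$\bar P_n=\iint P^n_{n,h,\zeta}\,dQ_\zeta(h)\,dJ(\zeta),$$
so $\bar P_n\varphi_n$ is the weighted average power of a test $\varphi_n$.

As in SKF's proof of their Theorem 2, the submodel of B1 through $\psi_0$, taken at $t=\beta_0+h/\sqrt n$, is understood to satisfy (1), with log likelihood ratio $\ell(t,\psi_0,\zeta)-\ell(\beta_0,\psi_0,\zeta)$. We use this only to derive the identity $P_0\ddot\ell(\beta_0,\psi_0,\zeta)=-I_\zeta$, which SKF use without proof.

**Remark 1.** We have corrected three points in the printed definitions of SKF. The factor $n$ is missing from their $R_n$ and $W_n$. Their A2 centers $Q_\zeta$ at $\beta_0$, although their proofs center it at $0$. Finally, their $R_n$ is standardized by the outer product of the ordinary scores, rather than by an estimator of the efficient information. Section 4 shows that the theorem is false with that standardization.

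## 3. Main results

Assumptions A–C are in force throughout this section.

### 3.1. The distributions of the test statistics under the null

Write
$$\Delta_n(h,\zeta)=\log pl_n(\beta_0+h/\sqrt n,\zeta)-\log pl_n(\beta_0,\zeta).$$

**Lemma 1.** *For all random sequences $\zeta_n\in\Xi$ and $h_n=o_P(\sqrt n)$,*
$$\Delta_n(h_n,\zeta_n)=h_n'G_n(\zeta_n)-\tfrac12h_n'I_{\zeta_n}h_n+(|h_n|+|h_n|^2)\,o_P(1). \tag{2}$$

Let $\mathbb B$ be the space of bounded Borel maps $\Xi\to\mathbb R^p$ with the supremum norm. By B2 and B4, $G_n\rightsquigarrow G$ in $\mathbb B$, where $G$ is a tight centered Gaussian process with $G(\zeta)\sim N(0,I_\zeta)$. For $g\in\mathbb B$ put
$$\mathcal T(g)=\mathcal E\big(\zeta\mapsto g(\zeta)'I_\zeta^{-1}g(\zeta)\big),\qquad T=\mathcal T(G).$$
By A1, $\mathcal T$ is finite and continuous on $\mathbb B$. The variable $T$ is the one that SKF call $e\chi(c)$. From now on, $T_n$ denotes any one of $ER_n$, $EW_n$ and $ELR_n$.

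**Theorem 1.** *Each of $R_n(\zeta)$, $W_n(\zeta)$ and $LR_n(\zeta)$ equals $G_n(\zeta)'I_\zeta^{-1}G_n(\zeta)+o_P^\Xi(1)$. Consequently $T_n=\mathcal T(G_n)+o_P(1)\rightsquigarrow T$. The distribution of $T$ has no atoms.*

### 3.2. Optimality of the tests

The next lemma expresses limiting weighted average power in terms of the null limit.

**Lemma 2.** *Let $V_n$ be statistics with values in $[0,1]$. If $(V_n,G_n)\rightsquigarrow(V,G)$ along a subsequence, then $\bar P_nV_n\to E[VT]$ along that subsequence.*

Fix $\alpha\in(0,1)$. By Theorem 1 there is a $k>0$ with $\Pr(T>k)=\alpha$. Let $k_n=k+o_P(1)$ be critical values, possibly data dependent, and put $\varphi_n^*=1\{T_n>k_n\}$. The following is the main theorem of SKF.

**Theorem 2.** *The tests $\varphi_n^*$ satisfy $P_0^n\varphi_n^*\to\alpha$. For every sequence of tests $\varphi_n$ with $\limsup P_0^n\varphi_n\le\alpha$,*
$$\limsup_{n\to\infty}\bar P_n\varphi_n\le\lim_{n\to\infty}\bar P_n\varphi_n^*=E\big[T\,1\{T>k\}\big].$$
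*This result does not depend on the choice of full rank reparameterization.*

By passing to subsequences, the theorem also covers any nonrandom critical values that give limiting size $\alpha$.

### 3.3. The distributions under random local alternatives

Contiguity of the mixture, and Theorem 4 of SKF, follow at once.

**Corollary 1.** *The sequence $\bar P_n$ is contiguous to $P_0^n$, and $\bar P_n(T_n\le x)\to E[T\,1\{T\le x\}]$ for every $x$.*

## 4. Example: standardizing the score

Let $Y=\eta+\beta'Z+\varepsilon$, where $\varepsilon\sim N(0,1)$ is independent of $Z\sim N(\mu,\mathrm{Id}_2)$ and $\mu=(1,0)'$. Take $\psi_0=0$, and let the model not depend on $\zeta$. Assumptions A–C hold with
$$f_t=\eta-(t-\beta)'\mu,\qquad\tilde\ell_\zeta=(Z-\mu)\varepsilon,\qquad I_\zeta=\mathrm{Id}_2 .$$
The limiting optimal test rejects for large values of $G_1^2+G_2^2$.

The empirical outer product of the ordinary scores tends to $EZZ'=\mathrm{diag}(2,1)$. A score statistic standardized by it therefore tends to $G_1^2/2+G_2^2$. At level $\alpha$, the two limiting rejection regions differ on a set of positive probability. By Lemma 2 and uniqueness in the Neyman–Pearson lemma, the second test has strictly smaller limiting weighted average power.

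A valid standardization is always available: by (3) below and the identity proved after it, we may take $\hat I_n(\zeta)=-\mathbb P_n\ddot\ell(\beta_0,\beta_0,\hat\eta_0,\zeta)$.

## 5. Discussion

The proof separates the roles of the assumptions. Lemma 2 uses the alternatives only through (1), one pair $(h,\zeta)$ at a time, so no uniformity in the local parameter is needed. The likelihood conditions B1–B4 serve to show that the three statistics approximate $\mathcal T(G_n)$ and that $G_n$ converges. Normality of the prior is used only to evaluate one integral.

Theorem 2 applies wherever A–C can be checked. We do not revisit SKF's verification of these conditions in the two survival models, or their bootstrap for computing $k_n$.

## 6. Proofs

Besides the portmanteau and continuous mapping theorems, we use the following general facts from van der Vaart and Wellner (1996).

- **(F1)** If $\int[\sqrt n(dP_n^{1/2}-dP_0^{1/2})-\frac12g\,dP_0^{1/2}]^2\to0$, then $P_0g=0$ and $\sum_i\log(dP_n/dP_0)(X_i)=\mathbb G_ng-\frac12P_0g^2+o_P(1)$ (Lemma 3.10.11).
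- **(F2)** If $a_n,b_n$ are random members of a Donsker class and $P_0(a_n-b_n)^2=o_P(1)$, then $\mathbb G_n(a_n-b_n)=o_P(1)$ (Section 2.1.2).
- **(F3)** A Glivenko–Cantelli class that is bounded in $L_1(P_0)$ has an integrable envelope (Problem 2.4.1).
- **(F4)** If $V_n$ are $[0,1]$-valued statistics and $G_n$ converges weakly to a tight limit, then every subsequence has a further subsequence along which $(V_n,G_n)$ converges weakly to a tight limit (Prohorov's theorem: Theorem 1.3.9 and Lemmas 1.4.3–1.4.4).

In the first two proofs, $G_n$ and $I$ stand for $G_n(\zeta_n)$ and $I_{\zeta_n}$. By A1 and B4, $G_n=O_P(1)$, and $I$ and $I^{-1}$ are bounded.

**Proof of Lemma 1.** Put $\beta_n=\beta_0+h_n/\sqrt n$ and $H_\zeta=-P_0\ddot\ell(\beta_0,\psi_0,\zeta)$. By B4, (F3) and dominated convergence, the two convergences in B2 hold in $L_2(P_0)$ and $L_1(P_0)$, respectively, uniformly in $\zeta$. Hence, by B4 and (F2), for any random $(t_n,\psi_n)\to(\beta_0,\psi_0)$ in probability,
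$$\mathbb G_n\dot\ell(\beta_0,\psi_n,\zeta_n)=G_n+o_P(1),\qquad\mathbb P_n\ddot\ell(t_n,\psi_n,\zeta_n)=-H_{\zeta_n}+o_P(1). \tag{3}$$
Suppose also that $\sqrt nP_0\dot\ell(\beta_0,\psi_n,\zeta_n)=(1+|h_n|)o_P(1)$. Taylor's formula in $t$ and (3) then give
$$
\begin{aligned}
D_n(\psi_n)&:=n\mathbb P_n\{\ell(\beta_n,\psi_n,\zeta_n)-\ell(\beta_0,\psi_n,\zeta_n)\}\\
&\phantom{:}=h_n'G_n-\tfrac12h_n'H_{\zeta_n}h_n+(|h_n|+|h_n|^2)\,o_P(1).
\end{aligned}\tag{4}
$$

First take $\psi_n=\psi_0$, with $h_n=h$ and $\zeta_n=\zeta$ fixed. By (1) and (F1), $D_n(\psi_0)=h'G_n-\frac12h'I_\zeta h+o_P(1)$. Comparison with (4), for every $h$, shows that the symmetric matrices $H_\zeta$ and $I_\zeta$ are equal.

Now let $h_n$ and $\zeta_n$ be general. By B3, (4) applies both to $\psi_n^-=(\beta_0,\hat\eta_0)$ and to $\psi_n^+=(\beta_n,\hat\eta_{\beta_n}(\zeta_n))$. The likelihood along any submodel is at most the profile likelihood. By B1, the submodel through $\psi_n^-$ attains the profile likelihood at $t=\beta_0$, and the one through $\psi_n^+$ attains it at $t=\beta_n$. Therefore
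$$D_n(\psi_n^-)\le\Delta_n(h_n,\zeta_n)\le D_n(\psi_n^+).$$
Both bounds have the expansion (2). $\square$

**Proof of Theorem 1.** It suffices to prove the first assertion at an arbitrary random sequence $\zeta_n$. Indeed, $\zeta_n$ can be chosen so that the absolute error there is at least half the minimum of $1$ and its supremum over $\Xi$. We suppress $\zeta_n$ from the notation.

Put $\hat h=\sqrt n(\hat\beta_n-\beta_0)$, $h_*=I^{-1}G_n$ and $e=\hat h-h_*$. Then $h_*=O_P(1)$, and $\hat h=o_P(\sqrt n)$ by B3. Since $\hat h$ maximizes $\Delta_n$, completing the square in (2) gives
$$0\le\Delta_n(\hat h)-\Delta_n(h_*)=-\tfrac12e'Ie+(1+|e|^2)\,o_P(1).$$
By A1, $e=o_P(1)$. Thus $W_n=\hat h'\hat I_n\hat h$ and $LR_n=2\Delta_n(\hat h)$ both equal $G_n'I^{-1}G_n+o_P(1)$.

For the score, choose a unit vector $d$ with $d'(U_n-G_n)=|U_n-G_n|$. The function $s\mapsto\log l_n(\beta_0+sd/\sqrt n,\hat\eta_0)$ has derivative $d'U_n$ at $0$. It lies below the log profile likelihood and equals it at $s=0$. Hence there is a random $s\in(0,1/n]$ such that
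$$d'U_n-1/n\le\Delta_n(sd)/s=d'G_n+o_P(1),$$
where the equality is (2). So $U_n=G_n+o_P(1)$, and $R_n=G_n'I^{-1}G_n+o_P(1)$.

Changing $S$ by at most $\delta$ changes $\log\mathcal E(S)$ by at most $\delta/2$. Since $\mathcal T(G_n)\rightsquigarrow T$, it follows that $T_n=\mathcal T(G_n)+o_P(1)\rightsquigarrow T$.

Finally, $\Gamma(\zeta)=I_\zeta^{-1/2}G(\zeta)$ is a nonzero centered Gaussian element of $L_2(J;\mathbb R^p)$. Regressing it on one of its nondegenerate linear functionals gives $\Gamma=\xi b+\Gamma^\perp$, where $\xi$ is standard normal, $b\ne0$ is nonrandom and $\Gamma^\perp$ is independent of $\xi$. Given $\Gamma^\perp$, the quantity $T=\mathcal E(|\xi b+\Gamma^\perp|^2)$ is strictly convex in $\xi$ where it is finite. It therefore takes each finite value at most twice, so $T$ has no atoms. $\square$

**Proof of Lemma 2.** All limits are along the given subsequence. Fix $(h,\zeta)$, and let $\Lambda_n$ be the density, relative to $P_0^n$, of the absolutely continuous part of $P^n_{n,h,\zeta}$. By (1) and (F1), $(V_n,\Lambda_n)\rightsquigarrow(V,\Lambda)$, where
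$$\Lambda=\Lambda(h,\zeta)=\exp\{h'G(\zeta)-\tfrac12h'I_\zeta h\},\qquad E\Lambda=1.$$
Fatou's lemma for weak convergence gives
$$\liminf P^n_{n,h,\zeta}V_n\ge\liminf P_0^n(V_n\Lambda_n)\ge E[V\Lambda].$$
The same inequality holds for $1-V_n$, and $E\Lambda=1$. Hence $P^n_{n,h,\zeta}V_n\to E[V\Lambda(h,\zeta)]$.

These numbers lie in $[0,1]$, and the subsequence is the same for all $(h,\zeta)$. Also, $G$ is a tight element of $\mathbb B$, so $G(\zeta)$ is jointly measurable in $\zeta$ and the sample point. Bounded convergence and Tonelli's theorem now give
$$\bar P_nV_n\to E\Big[V\iint\Lambda(h,\zeta)\,dQ_\zeta(h)\,dJ(\zeta)\Big].$$
To evaluate the inner integral, substitute $u=I_\zeta^{1/2}h$ and $z=I_\zeta^{-1/2}G(\zeta)$. Completing the square,
$$(2\pi c)^{-p/2}\int\exp\Big\{u'z-\frac{1+c}{2c}|u|^2\Big\}\,du=(1+c)^{-p/2}\exp\Big\{\frac{c\,|z|^2}{2(1+c)}\Big\}.$$
The double integral is therefore $T$. $\square$

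**Proof of Theorem 2.** Put $V^*=1\{T>k\}$. By Theorem 1, $\Pr(T=k)=0$ and $(\varphi_n^*,G_n)\rightsquigarrow(V^*,G)$. Hence $P_0^n\varphi_n^*\to\alpha$, and Lemma 2 gives $\bar P_n\varphi_n^*\to E[V^*T]$.

Take a subsequence along which $\bar P_n\varphi_n$ tends to its upper limit. By (F4), we may assume that $(\varphi_n,G_n)\rightsquigarrow(V,G)$ along it. Then $0\le V\le1$ and $EV\le\alpha$, and by Lemma 2 the upper limit is $E[VT]$. Since $(V^*-V)(T-k)\ge0$,
$$E[V^*T]-E[VT]\ge k(\alpha-EV)\ge0.$$

It remains to check invariance. Relabeling $\eta$ at fixed $\zeta$ does not change the profile likelihood or the likelihood along which $U_n$ is computed. So $LR_n$, $\hat\beta_n$ and $U_n$ are unchanged. The score for $\beta$ is also unchanged. The nuisance score operator is composed with an invertible linear map, so its range stays the same. Thus $\tilde\ell_\zeta$, $I_\zeta$, $Q_\zeta$ and $T$ are unchanged. So is (1), which is the only property of the alternatives that we used. $\square$

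**Proof of Corollary 1.** If $P_0^n(A_n)\to0$, apply Lemma 2 with $V_n=1_{A_n}$ and $V=0$. For the second assertion, apply it with $V_n=1\{T_n\le x\}$ and $V=1\{T\le x\}$, using Theorem 1. $\square$
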